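\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\glnh}{\widehat{\mathfrak{gl}}_N}
\newcommand{\bR}{\bar{R}}
\newcommand{\cR}{\check{R}}
\newcommand{\bb}{\bar{b}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf\Large Branching of the Gelfand-Tsetlin Basis and\\[2mm]
the Half-Currents of the Elliptic Quantum Group}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short proof of Konno's formulas for the action of the half-currents of the elliptic quantum group $E_{q,p}(\glnh)$ on the Gelfand-Tsetlin basis of a tensor product of $n$ vector representations. Splitting off the first or the last tensor factor from the Gelfand-Tsetlin basis for $n+1$ factors gives two triangular matrices whose ratio is the $L$-operator. This is its Gauss decomposition, and each coefficient of the raising and lowering half-currents is then read off from one exchange relation. The only inputs are the dynamical Yang-Baxter equation and unitarity. No quantum minors, relations among the currents, addition formulas or residues are used.
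\end{abstract}

\section{Introduction}

Quantum groups of type $A$ act on the equivariant cohomology theories of cotangent bundles of partial flag varieties, and the Drinfeld currents act on the fixed point classes by explicit products \cite{GV}. In a tensor product of vector representations these classes correspond to the Gelfand-Tsetlin basis $\{\xi_I\}$. This correspondence was worked out for the Yangian by Gorbounov, Rim\'anyi, Tarasov and Varchenko \cite{GRTV}, and for the quantum loop algebra in \cite{RTV}. The elliptic $\mathfrak{gl}_2$ case was studied in \cite{FRV}.

For the elliptic quantum group $E_{q,p}(\glnh)$, the action on $\xi_I$ of the half-currents, i.e.\ of the Gauss components of the $L$-operator, is the main theorem of Konno's paper \cite[Theorem 4.7]{K18}. His representation on equivariant elliptic cohomology is built on it. He obtains the formulas from the expression of the half-currents by quantum minors \cite{K16}. He then checks the defining relations of the algebra, using a reduction lemma from \cite{K16}, several theta function identities and a residue argument. Quantum minors are also the tool in \cite{GRTV,RTV}, and in the later treatment of elliptic Gelfand-Tsetlin bases by Konno and Motegi \cite{KM}, which follows Nazarov and Tarasov \cite{NT}.

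Our aim is to derive the theorem, for all $N$ and $n$, directly from the recursion defining $\xi_I$. We treat the auxiliary space as one more tensor factor. The Gelfand-Tsetlin vectors with this factor placed first form a block lower triangular matrix $A$, and those with this factor placed last form a block upper triangular matrix $B$. The recursion says that $LA=B$. Hence the Gauss decomposition is $L=BA^{-1}$, and no elimination has to be carried out. The diagonal blocks give the eigenvalues of the diagonal half-currents. For the neighbouring blocks, triangularity and symmetry show that only one letter of the index can change. One more use of the recursion gives the coefficient.

Two of the ideas used here are known. The first is to reduce to an extremal vector and an extremal coefficient by the symmetric group, as in \cite{MS,GRTV,RTV,K18}. The second is the identity $LA=B$, which is a form of the factorization of products of $R$-matrices by the $F$-matrices of Maillet and Sanchez de Santos \cite{MS}. Compare also the construction of $R$-matrices from stable envelopes \cite{MO} and \cite[Sec.~3.7]{FRV}. The link between $F$-matrices and the Gauss decomposition of the $R$-matrix was noted by Terras \cite{Terras} for $\mathfrak{sl}_2$, and appears in \cite[Sec.~6.1]{BW} for two sites in higher rank. Albert and Ruhlig \cite{AR} constructed the elliptic $F$-matrix of higher rank and computed one row of the monodromy matrix with it. Our contribution is the observation that this triangular factorization by itself evaluates the diagonal and simple-root half-currents in every rank.

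In Section 2 we fix notations and state the two standard properties of the $R$-matrix that we use. Section 3 introduces the Gelfand-Tsetlin basis and factorizes the $L$-operator. In Section 4 we state and prove the theorem. Appendix A matches our notation for the dynamical shifts with that of \cite{K18}.

\section{Preliminaries}

\subsection{Theta functions}

Let $q$ and $r$ be generic, with $0<|q|<1$ and $r>0$, and put $p=q^{2r}$. We set
\[
[u]=q^{\frac{u^2}{r}-u}\Theta_p(q^{2u}),\qquad
\Theta_p(z)=\prod_{m\geq 0}(1-p^mz)(1-p^{m+1}/z)(1-p^{m+1}).
\]
Then $[-u]=-[u]$ and $[u+r]=-[u]$.

\subsection{Combinatorial notations}

Let $P=(P_1,\dots,P_N)$ be the dynamical parameter, let $P_{j,k}=P_j-P_k$, and let $\ep_j$ be the $j$-th unit vector of $\C^N$. We work over the field $\FF$ of meromorphic functions of $P$ and of the spectral parameters. Let $V=\bigoplus_{j=1}^N\FF e_j$. In the argument of an operator, $h^{(a)}$ stands for $\ep_j$ when the $a$-th tensor factor is $e_j$.

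For a word $\mu=\mu_1\cdots\mu_n$ in the letters $1,\dots,N$ we put $e_\mu=e_{\mu_1}\otimes\cdots\otimes e_{\mu_n}$, with $e_\emptyset=1$. Juxtaposition denotes concatenation of words. We identify $\mu$ with the partition $I=(I_1,\dots,I_N)$ of $\{1,\dots,n\}$ given by $I_j=\{a\mid\mu_a=j\}$, and write $\la_j=\la_j(\mu)=|I_j|$. The transposition $s_i=(i,i+1)$ acts on words and on $u=(u_1,\dots,u_n)$ by exchanging two entries.

\subsection{The elliptic dynamical $R$-matrix}

For $j<k$ let
\begin{align*}
\bR(x,P)\,e_k\otimes e_j&=\bb(x)\,e_k\otimes e_j+c(x,P_{j,k})\,e_j\otimes e_k,\\
\bR(x,P)\,e_j\otimes e_k&=b(x,P_{j,k})\,e_j\otimes e_k+c(x,-P_{j,k})\,e_k\otimes e_j,
\end{align*}
and let $\bR(x,P)$ fix every $e_j\otimes e_j$. Here
\[
\bb(x)=\frac{[x]}{[x+1]},\qquad
b(x,s)=\frac{[s+1][s-1]}{[s]^2}\,\bb(x),\qquad
c(x,s)=\frac{[1][s+x]}{[s][x+1]}.
\]
This is the $R$-matrix of \cite{JMO,Felder} in the gauge used in \cite{K18}. It satisfies the dynamical Yang-Baxter equation and unitarity:
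\begin{align}
&\bR^{(12)}(x,P+h^{(3)})\,\bR^{(13)}(x+y,P)\,\bR^{(23)}(y,P+h^{(1)})\nonumber\\
&\qquad=\bR^{(23)}(y,P)\,\bR^{(13)}(x+y,P+h^{(2)})\,\bR^{(12)}(x,P),\label{DYBE}\\
&\bR^{(12)}(x,P)\,\bR^{(21)}(-x,P)=1.\label{unit}
\end{align}
These are the only results we quote. They are already needed to define the representation and its basis.

\subsection{The $L$-operator and the half-currents}\label{sec:L}

Put $z_a=q^{2u_a}$ and $w=q^{2v}$. On the tensor product of the vector representations with evaluation parameters $z_1,\dots,z_n$, the dynamical $L$-operator at the point $1/w$ is
\begin{equation}\label{defL}
L=\bR^{(0n)}(u_n-v,P+h^{(1)}+\cdots+h^{(n-1)})\cdots\bR^{(02)}(u_2-v,P+h^{(1)})\,\bR^{(01)}(u_1-v,P).
\end{equation}
It acts on $V\otimes V^{\otimes n}$, whose factors are numbered $0,1,\dots,n$. We regard it as an $N\times N$ matrix with entries in $\End_\FF V^{\otimes n}$.

\begin{dfn}
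The half-currents are the entries of the factors in $L=F\cK E$, where $F=(F_{j,k})$ is upper unitriangular, $\cK=\mathrm{diag}(\cK_1,\dots,\cK_N)$ is invertible, and $E=(E_{k,j})$ is lower unitriangular.
\end{dfn}

Such a decomposition is unique, since $F\cK E=F'\cK'E'$ makes $F'^{-1}F\cK=\cK'E'E^{-1}$ both upper and lower triangular. Its existence is shown in Proposition \ref{gauss}.

The generating series $L^+(1/w,P)$ and $L^-(1/w,P)=L^+(p/w,P)$ of \cite{K18} are two expansions $L|_\pm$ of the same function \eqref{defL}, which is invariant under $v\mapsto v-r$. To form $|_\pm$, one keeps the non-integral powers of $z_a/w$ as prefactors, expands the ratios of $\Theta_p$ in powers of $p$, and expands each coefficient in powers of $(z_a/w)^{\pm1}$. The Gauss components of $L|_\pm$ are denoted by $\cK^\pm_j(1/w)$, $E^\pm_{k,j}(1/w,P)$ and $F^\pm_{j,k}(1/w,P)$.

\section{The Gelfand-Tsetlin Basis}

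\subsection{Definition}

Let $\mathcal{P}$ be the flip of two tensor factors, and set
\[
\cR_i(x)=\mathcal{P}^{(i,i+1)}\bR^{(i,i+1)}(x,P+h^{(1)}+\cdots+h^{(i-1)}).
\]
For a $V^{\otimes n}$-valued function $\eta$, put $(S_i(P)\eta)(u)=\cR_i(u_i-u_{i+1})\,\eta(s_iu)$. The operator $\cR_i(x)$ sends $e_\mu$ to a combination of $e_\mu$ and $e_{s_i\mu}$. In particular, for $j<k$ and words $\rho,\tau$ with $\rho$ of length $i-1$,
\begin{equation}\label{step}
\cR_i(x)\,e_{\rho kj\tau}=\bb(x)\,e_{\rho jk\tau}+c\bigl(x,P_{j,k}+\la_j(\rho)-\la_k(\rho)\bigr)\,e_{\rho kj\tau}.
\end{equation}

\begin{prop}
There is a unique family $\xi_\mu=\xi_\mu(u;P)\in V^{\otimes n}$ such that $\xi_\mu=e_\mu$ for weakly decreasing $\mu$, and
\begin{equation}\label{rec}
\xi_{s_i\mu}=S_i(P)\,\xi_\mu\qquad\text{for all $\mu$ and $i$.}
\end{equation}
Each $\xi_\mu$ is a combination of the $e_\nu$ with $\nu$ a rearrangement of $\mu$.
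\end{prop}

\begin{proof}
After multiplication by flips, \eqref{DYBE} and \eqref{unit} read
\[
\cR_i(x)\cR_{i+1}(x+y)\cR_i(y)=\cR_{i+1}(y)\cR_i(x+y)\cR_{i+1}(x),\qquad \cR_i(x)\cR_i(-x)=1.
\]
Also $\cR_i$ and $\cR_m$ commute for $|i-m|>1$, because $\cR_i$ preserves $h^{(i)}+h^{(i+1)}$. So the $S_i(P)$ define an action of $\gS_n$. The stabilizer of a weakly decreasing word $\mu$ is generated by the $s_i$ with $\mu_i=\mu_{i+1}$, and the corresponding $S_i(P)$ fix $e_\mu$. Hence \eqref{rec} defines the family consistently. The last assertion holds because each $\cR_i$ only rearranges letters.
\end{proof}

These are the vectors $\xi_I$ of \cite{K18}. We display only those arguments of $\xi_\mu$ that matter.

\subsection{Triangular property}

We now add one letter, with spectral parameter $v$, at either end of $\mu$. Define $N\times N$ matrices $A=(A_{kj})$ and $B=(B_{kj})$ with entries in $\End_\FF V^{\otimes n}$ by
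\begin{equation}\label{defAB}
\xi_{j\mu}(v,u;P)=\sum_k e_k\otimes A_{kj}e_\mu,\qquad
\xi_{\mu j}(u,v;P)=\sum_k B_{kj}e_\mu\otimes e_k.
\end{equation}
For a transposition inside $\mu$, the recursion \eqref{rec} on $n+1$ factors gives
\begin{equation}\label{cov}
A_{kj}e_{s_i\mu}=S_i(P+\ep_k)(A_{kj}e_\mu),\qquad
B_{kj}e_{s_i\mu}=S_i(P)(B_{kj}e_\mu).
\end{equation}
The shift $\ep_k$ is the weight of the factor $e_k$ standing on the left. Set
\[
\al_{j,\mu}(v)=\prod_{a:\,\mu_a>j}\bb(v-u_a),\qquad
\beta_{j,\mu}(v)=\prod_{a:\,\mu_a<j}\bb(u_a-v).
\]

\begin{prop}\label{tri}
We have $A_{kj}=0$ for $k<j$, $B_{kj}=0$ for $k>j$, and
\begin{equation}\label{diag}
A_{jj}e_\mu=\al_{j,\mu}(v)\,\xi_\mu(P+\ep_j),\qquad
B_{jj}e_\mu=\beta_{j,\mu}(v)\,\xi_\mu(P).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{rec} and \eqref{cov}, the assertions for $e_\mu$ imply those for $e_{s_i\mu}$. So let $\mu$ be weakly decreasing, in which case $\xi_\mu=e_\mu$.

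Write $\mu=\rho\tau$, where $\tau$ consists of the letters less than $j$ and $\rho$ has length $m$. The word $\rho j\tau$ is weakly decreasing, so
\[
\xi_{\mu j}(u,v)=\cR_n(u_n-v)\cdots\cR_{m+1}(u_{m+1}-v)\,e_{\rho j\tau}.
\]
By \eqref{step}, the inserted letter $j$ at each step either moves right, with the factor $\bb(u_a-v)$, or stays. Once it stays, the remaining operators act only on letters of $\tau$, and the last letter is less than $j$. The term in which it moves every time is $\beta_{j,\mu}(v)\,e_{\mu j}$. This proves the assertions on $B$.

For $A$, write instead $\mu=\rho\tau$ with $\rho$ consisting of the letters greater than $j$, and let $m$ be its length. Then
\[
\xi_{j\mu}(v,u)=\cR_1(v-u_1)\cdots\cR_m(v-u_m)\,e_{\rho j\tau}.
\]
The term in which $j$ moves left every time is $\al_{j,\mu}(v)\,e_{j\mu}$. Every other term begins with a letter of $\rho$.
\end{proof}

\begin{cor}\label{span}
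The $\xi_\nu$ form a basis of $V^{\otimes n}$. For $n\geq1$ and each $l$, the $\xi_\nu$ with $\nu_1\geq l$ span the same space as the $e_\nu$ with $\nu_1\geq l$. The same holds for the condition $\nu_n\leq l$.
\end{cor}

\begin{proof}
The first assertion is trivial for $n=0$. If it holds for $n$, then the $A_{jj}$ are invertible by \eqref{diag}. So the triangular matrix $A$ is invertible, which is the assertion for $n+1$. For the spans, Proposition \ref{tri} with $n-1$ in place of $n$ gives one inclusion, and the dimensions agree.
\end{proof}

\subsection{Factorization of the $L$-operator}

\begin{prop}\label{gauss}
We have $L=BA^{-1}$. The Gauss decomposition of $L$ exists, and
\begin{equation}\label{KEF}
\cK_j=B_{jj}A_{jj}^{-1},\qquad
E_{j+1,j}=-A_{j+1,j}A_{jj}^{-1},\qquad
F_{j,j+1}=B_{j,j+1}B_{j+1,j+1}^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Applying \eqref{rec} $n$ times, we get
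\[
\xi_{\mu j}(u,v)=\cR_n(u_n-v)\cdots\cR_1(u_1-v)\,\xi_{j\mu}(v,u).
\]
Move all the flips in this product to the left. It becomes the operator \eqref{defL} followed by the map $e_k\otimes\eta\mapsto\eta\otimes e_k$. Hence $LA=B$.

Let $A_0$ and $B_0$ be the block diagonal parts of $A$ and $B$. They are invertible by \eqref{diag} and Corollary \ref{span}. So we may take $F=BB_0^{-1}$, $\cK=B_0A_0^{-1}$ and $E=(AA_0^{-1})^{-1}$. Inverting a lower unitriangular matrix changes the sign of its first subdiagonal, which gives \eqref{KEF}.
\end{proof}

\section{Action of the Half-Currents}

\subsection{The formulas}

Fix $j$. For $i\in I_{j+1}$, let $I^{i\prime}$ be the partition obtained from $I$ by moving $i$ to $I_j$. For $i\in I_j$, let $I^{\prime i}$ be obtained by moving $i$ to $I_{j+1}$. The following is \cite[Theorem 4.7]{K18}. We write out the dynamical arguments of the basis vectors, which are suppressed there; see Appendix \ref{app}.

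\begin{thm}\label{main}
For every partition $I=(I_1,\dots,I_N)$ of $\{1,\dots,n\}$,
\begin{align}
\cK_j\,\xi_I(P+\ep_j)&=\prod_{k<j}\prod_{a\in I_k}\frac{[u_a-v]}{[u_a-v+1]}\,
\prod_{l>j}\prod_{a\in I_l}\frac{[u_a-v-1]}{[u_a-v]}\ \xi_I(P),\label{actK}\\
E_{j+1,j}\,\xi_I(P+\ep_j)&=\sum_{i\in I_{j+1}}\frac{[P_{j,j+1}-u_i+v][1]}{[P_{j,j+1}][u_i-v]}
\prod_{a\in I_{j+1}\setminus\{i\}}\frac{[u_i-u_a+1]}{[u_i-u_a]}\ \xi_{I^{i\prime}}(P+\ep_{j+1}),\label{actE}\\
F_{j,j+1}\,\xi_I(P)&=\sum_{i\in I_j}\frac{[s+u_i-v][1]}{[s][u_i-v]}
\prod_{a\in I_j\setminus\{i\}}\frac{[u_a-u_i+1]}{[u_a-u_i]}\ \xi_{I^{\prime i}}(P),\label{actF}
\end{align}
where $s=P_{j,j+1}+\la_j-\la_{j+1}-1$. Here $1\leq j\leq N$ in \eqref{actK}, and $1\leq j<N$ in \eqref{actE} and \eqref{actF}. The same formulas hold for $\cK_j^\pm(1/w)$, $E^\pm_{j+1,j}(1/w,P)$ and $F^\pm_{j,j+1}(1/w,P)$, with the coefficients expanded by $|_\pm$.
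\end{thm}

\subsection{Proof of Theorem \ref{main}}

By \eqref{diag} and \eqref{KEF},
\[
\cK_j\,\xi_\mu(P+\ep_j)=\frac{\beta_{j,\mu}(v)}{\al_{j,\mu}(v)}\,\xi_\mu(P).
\]
This is \eqref{actK}, since $\bb(v-u_a)^{-1}=[u_a-v-1]/[u_a-v]$.

Put $k=j+1$. Let $f_{\nu\mu}$ be the coefficient of $\xi_\nu(P)$ in $F_{j,k}\,\xi_\mu(P)$, and let $g_{\nu\mu}$ be the coefficient of $\xi_\nu(P+\ep_k)$ in $E_{k,j}\,\xi_\mu(P+\ep_j)$. Again by \eqref{diag} and \eqref{KEF},
\begin{equation}\label{fg}
B_{jk}e_\mu=\beta_{k,\mu}(v)\sum_\nu f_{\nu\mu}\,\xi_\nu(P),\qquad
A_{kj}e_\mu=-\al_{j,\mu}(v)\sum_\nu g_{\nu\mu}\,\xi_\nu(P+\ep_k).
\end{equation}
Applying $S_i(P)$ and $S_i(P+\ep_k)$ respectively, and using \eqref{cov}, we find
\begin{equation}\label{sym}
f_{s_i\nu,s_i\mu}(u)=f_{\nu\mu}(s_iu),\qquad g_{s_i\nu,s_i\mu}(u)=g_{\nu\mu}(s_iu).
\end{equation}
Thus we may relabel the positions $1,\dots,n$ freely.

\medskip
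\noindent
{\it Only one letter changes.}
By Corollary \ref{span}, every standard basis vector in $\xi_{\mu k}$ has first letter at least $\mu_1$. The same is then true of $B_{jk}e_\mu$. So, by the same corollary, $f_{\nu\mu}\neq0$ implies $\nu_1\geq\mu_1$. By \eqref{sym} it implies $\nu_a\geq\mu_a$ for \emph{every} $a$. But $\nu j$ must be a rearrangement of $\mu k$, so $\sum_a(\nu_a-\mu_a)=1$. Hence exactly one letter of $\mu$ is raised by one, and comparing the letters of $\nu j$ and $\mu k$ shows that it is a $j$.

Likewise, every standard basis vector in $\xi_{j\mu}$ has last letter at most $\mu_n$. So $g_{\nu\mu}\neq0$ implies $\nu_n\leq\mu_n$, and then $\nu_a\leq\mu_a$ for every $a$. Since $k\nu$ must be a rearrangement of $j\mu$, the word $\nu$ arises from $\mu$ by changing one $k$ into $j$.

Thus only the terms displayed in \eqref{actE} and \eqref{actF} can occur. The coefficients displayed there also have the symmetry \eqref{sym}. It therefore suffices to treat $i=n$ in \eqref{actF} and $i=1$ in \eqref{actE}. In what follows, a subword $\rho$ of $\mu$ keeps the spectral parameters of its positions in $\mu$.

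\medskip
\noindent
{\it The coefficient in \eqref{actF}.}
Let $\mu=\rho j$. In the relation
\[
\xi_{\rho jk}(\dots,u_n,v)=\cR_n(u_n-v)\,\xi_{\rho kj}(\dots,v,u_n)
\]
we compare the components ending in $e_k\otimes e_j$, using Proposition \ref{tri}.

On the left, the component ending in $e_j$ is the first sum in \eqref{fg}. Every $\nu\neq\rho k$ occurring there ends in $j$, so $\xi_\nu$ has no component ending in $e_k$. Only $\nu=\rho k$ contributes. On the right, $\xi_{\rho kj}$ has no component ending in $e_j\otimes e_k$, and its component ending in $e_k\otimes e_j$ is $\beta_{j,\rho}(u_n)\beta_{k,\rho}(v)\,\xi_\rho$. We apply \eqref{step}, note that $P_{j,k}+\la_j(\rho)-\la_k(\rho)=s$, and cancel $\xi_\rho$. This gives
\[
\beta_{k,\mu}(v)\,f_{\rho k,\mu}\,\beta_{k,\rho}(u_n)=c(u_n-v,s)\,\beta_{j,\rho}(u_n)\,\beta_{k,\rho}(v).
\]
Cancelling common factors, we obtain
\[
f_{\rho k,\mu}=\frac{c(u_n-v,s)}{\bb(u_n-v)}\prod_{a\in I_j\setminus\{n\}}\frac{1}{\bb(u_a-u_n)}.
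\]
As $c(x,s)/\bb(x)=[s+x][1]/([s][x])$, this is the coefficient in \eqref{actF}.

\medskip
\noindent
{\it The coefficient in \eqref{actE}.}
Let $\mu=k\rho$. We compare the components beginning with $e_k\otimes e_j$ in
\[
\xi_{jk\rho}(v,u_1,\dots)=\cR_1(v-u_1)\,\xi_{kj\rho}(u_1,v,\dots).
\]
On the left, only $\nu=j\rho$ contributes from the second sum in \eqref{fg}, because the other $\nu$ begin with $k$. On the right, $\xi_{kj\rho}$ has no component beginning with $e_j\otimes e_k$. By Proposition \ref{tri} and \eqref{step}, both components are multiples of $\xi_\rho(P+\ep_j+\ep_k)$, and
\[
-\al_{j,\mu}(v)\,g_{j\rho,\mu}\,\al_{j,\rho}(u_1)=c(v-u_1,P_{j,k})\,\al_{k,\rho}(u_1)\,\al_{j,\rho}(v).
\]
Therefore
\[
g_{j\rho,\mu}=-\frac{c(v-u_1,P_{j,k})}{\bb(v-u_1)}\prod_{a\in I_k\setminus\{1\}}\frac{1}{\bb(u_1-u_a)},
\]
which is the coefficient in \eqref{actE}.

\medskip
\noindent
{\it The two expansions.}
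By their construction from $A$ and $B$, the entries of $F$, $\cK^{\pm1}$ and $E$ depend on $v$ only through sums of ratios of products of functions $[u_a-v+t]$, with $t$ independent of $v$. So they can be expanded as in Sec.~\ref{sec:L}. Expansion respects sums and products, hence $L|_\pm=F|_\pm\,\cK|_\pm\,E|_\pm$. By uniqueness, this is the Gauss decomposition of $L|_\pm$. Since the $\xi_I$ do not depend on $v$, the last assertion follows. \qed

\medskip
\noindent
{\it Remark.}
The operators computed above are the Gauss components of the tensor product $L$-operator \eqref{defL} itself. Hence the formulas satisfy the relations among the half-currents automatically, and the verification in \cite[Appendix B]{K18} is not needed.

\appendix

\section{The Dynamical Shifts}\label{app}

Let $T_j$ be the shift $P\mapsto P+\ep_j$, written $e^{-Q_{\bar\ep_j}}$ in \cite{K18}. The generators of $E_{q,p}(\glnh)$ act by the difference operators $\widehat L_{kj}=L_{kj}T_j$. With $T=\mathrm{diag}(T_1,\dots,T_N)$ we have $\widehat L=F\cdot\cK T\cdot T^{-1}ET$. So the Gauss components of $\widehat L$ are
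\begin{equation}\label{hat}
\widehat K_j=\cK_jT_j,\qquad
\widehat E_{j+1,j}=T_{j+1}^{-1}E_{j+1,j}T_j,\qquad
\widehat F_{j,j+1}=F_{j,j+1}.
\end{equation}
Apply these to a vector $\sum_Ix_I(P)\,\xi_I(P)$. By Theorem \ref{main}, their action on the coordinates $(x_I)$ is again given by \eqref{hat}. There $T_j$ now shifts only the $x_I$, and $\cK_j$, $E_{j+1,j}$, $F_{j,j+1}$ are replaced by the matrices of coefficients in \eqref{actK}--\eqref{actF}. These are exactly the matrices in \cite[Theorem 4.7]{K18}. In other words, the formulas take the form printed there when the shift operators are understood to fix the $\xi_I$, as they are in the computations of \cite[Appendix B]{K18}. In particular, $\xi_I$ is an eigenvector of every $\widehat K_j$.

For the $\FF$-linear Gauss components of \eqref{defL}, the shifts in Theorem \ref{main} cannot be omitted.

\medskip
\noindent
{\it Example.}
Let $N=n=2$ and $x=u_1-u_2$. Then $\xi_{21}=e_{21}$ and $\xi_{12}=\bb(x)\,e_{12}+c(x,P_{1,2})\,e_{21}$. Formula \eqref{actK} gives $\cK_2\,\xi_{12}(P+\ep_2)=\bb(u_1-v)\,\xi_{12}(P)$ and $\cK_2\,e_{21}=\bb(u_2-v)\,e_{21}$. Without the shift we get an extra term:
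\[
\cK_2\,\xi_{12}(P)=\bb(u_1-v)\,\xi_{12}(P)+\bb(u_2-v)\bigl(c(x,P_{1,2})-c(x,P_{1,2}-1)\bigr)\,e_{21}.
\]

\end{document}
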